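\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
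\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}

\title[K\"ahler-Einstein metrics on complete intersections]{K\"ahler-Einstein metrics on complete intersections in Hermitian symmetric spaces of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Fano complete intersection of given codimension in a Lagrangian Grassmannian or a spinor variety of sufficiently large rank is K-stable, and so carries a K\"ahler-Einstein metric.
The same holds in the Grassmannians $\Gr(k,N)$ with $2k\le N\le k^{6/5}$.
Neither the degrees nor the equations are restricted further; in particular, all smooth linear sections of that codimension are covered.
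\end{abstract}

\maketitle

\section*{Introduction}
\subsection{Complete intersections in Grassmannians}
Odaka and Okada conjectured that Fano manifolds of Picard number one are K-semistable \cite{OO13}.
Linear sections of homogeneous spaces are a basic source of counterexamples.
Fujita's examples are the smooth sections of $\Gr(2,5)$ of codimension one and two \cite{Fuj17}.
The spinor tenfold $\OG(5,10)$ has two smooth linear sections of codimension two, $X_{\mathrm{gen}}$ and $X_{\mathrm{sp}}$.
Kanemitsu proved that the first is K\"ahler-Einstein and deduced that the second, a degeneration of the first, is K-unstable \cite{Kan21}.

These varieties have large automorphism groups.
Most complete intersections in a homogeneous space have no useful symmetry, and one would like to know whether unstable ones keep appearing.
We show that, in each fixed codimension, they disappear when the rank of the ambient space grows.
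Our ambient spaces are the following.

\begin{condition}\label{cond:P}
$P$ is one of the following varieties, of dimension $n$ and index $\iota$:
\begin{itemize}
\item $\Gr(k,N)$ with $2k\le N\le k^{6/5}$, where $n=k(N-k)$ and $\iota=N$;
\item $\LG(k,N)$ with $N=2k$, where $n=k(k+1)/2$ and $\iota=k+1$;
\item the spinor variety $\OG(k,N)$ with $N=2k$, where $n=k(k-1)/2$ and $\iota=2k-2$.
\end{itemize}
Degrees are taken with respect to the ample generator $H$ of $\Pic(P)$.
\end{condition}

\begin{theorem}\label{thm:KE}
For each $s\ge1$ there is an integer $k_0(s)$ with the following property.
Let $P$ satisfy Condition~\ref{cond:P} with $k\ge k_0(s)$.
Let $X\subset P$ be any smooth complete intersection of hypersurfaces of degrees $d_1,\dots,d_s\ge1$ with $d\coloneqq\sum d_j<\iota$.
Then the stability threshold of $X$ satisfies
\[
\delta(X)\ge\frac{\iota^2}{\iota^2-d^2}>1.
\]
In particular, $X$ is K-stable and admits a K\"ahler-Einstein metric.
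\end{theorem}

The inequality $d<\iota$ just says that $X$ is Fano.
Such an $X$ has Picard number one and index $\iota-d$.
The theorem also rules out degenerations like that of $X_{\mathrm{gen}}$ to $X_{\mathrm{sp}}$:

\begin{corollary}\label{cor:jump}
For $X$ as in Theorem~\ref{thm:KE}, the group $\Aut(X)$ is finite.
In a smooth family of such complete intersections over a smooth connected curve, if the general fiber is isomorphic to $X$, then so is every fiber.
\end{corollary}

\begin{remark}
Much of the earlier work on complete intersections concerns projective space; see \cite{XZ26} for the open problems.
There, smooth Fano hypersurfaces are known to be K-stable when the index is small \cite{Fuj19b,AZ22,AZ23} and when the degree is three or four (see \cite{LX26} and its references).
General Fano complete intersections in projective space are K-polystable \cite{CDD26}, and results on all smooth members of certain families of index one are given in \cite{Zhu20,Hu26}.
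For the spaces of Theorem~\ref{thm:KE}, we are not aware of an earlier proof even for the general hyperplane section.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{sect:prelim} we recall the valuative criterion and compare valuations on $X$ with valuations on $P$; the argument is outlined in Subsection~\ref{subsect:outline}.
Section~\ref{sect:geometry} establishes a quantitative form of the K-semistability of $P$.
Theorem~\ref{thm:KE} is proved in Section~\ref{sect:proof}.
Section~\ref{sect:remark} contains the proof of Corollary~\ref{cor:jump} and comments on the hypotheses.

\begin{convention}
The ground field is $\bC$.
The codimension $s$ is fixed and $k$ is large in terms of $s$.
The constants $C$, $C_1$ and those implied by $O(\cdot)$ depend only on $s$.
Note that $\iota$ is comparable to $N$, and $n$ is comparable to $kN$.

We write $R=\bigoplus_m R_m=\bigoplus_m H^0(P,mH)$, a Cohen-Macaulay ring, and $\fg=H^0(P,T_P)$.
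The equations of $X$ are $f_j\in R_{d_j}$, so that $R/(f_1,\dots,f_s)$ is the section ring of $(X,H)$.
\end{convention}

\section{Preliminaries: valuations on $X$ and on $P$}\label{sect:prelim}

\subsection{Valuative criterion}
Let $Y$ be $X$ or $P$, and let $v$ be a divisorial valuation on $Y$ with log discrepancy $A_Y(v)$.
Let $V(t)$ be the limit of the proportion $\dim\{h\in H^0(Y,mH)\mid v(h)\ge tm\}/h^0(Y,mH)$, and put
\[
S_Y(v)\coloneqq\int_0^\infty V(t)\,dt.
\]
This is also the limit of the largest mean value of $v/m$ on a basis of $H^0(Y,mH)$ \cite{BJ20}.

\begin{theorem}[\cite{Fuj19a,Li17,BJ20}, \cite{CDS15,Tia15}]\label{thm:criterion}
If
\[
\delta(X)=\inf_v\frac{A_X(v)}{(\iota-d)S_X(v)}>1,
\]
then $X$ is K-stable and admits a K\"ahler-Einstein metric.
\end{theorem}

The function $V$ is log-concave \cite{LM09} and $V(0)=1$.
So, with $S=S_Y(v)$, the function $V(t)-e^{-t/S}$ changes sign at most once, from positive to negative.
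Its integral is zero, and therefore
\begin{equation}\label{eq:tail}
\int_0^\tau V(t)\,dt\ge(1-e^{-\tau/S})S\qquad(\tau>0).
\end{equation}

\subsection{Valuations of differential forms}
Let $w$ be a multiple of $\ord_F$, where $F$ is a prime divisor on a smooth model of $P$.
Take local coordinates $y_1,\dots,y_n$ at the generic point of $F=\{y_1=0\}$.
For a rational differential form $\Theta$, let $w(\Theta)$ be the least valuation of its coefficients in the basis given by $dy_1/y_1,dy_2,\dots,dy_n$ and their exterior products.
Then
\begin{equation}\label{eq:forms}
w(dg)\ge w(g),\qquad w(dx_1\wedge\dots\wedge dx_n)=A_P(w),
\end{equation}
where $g$ is a rational function and the $x_i$ are local coordinates on $P$ at the center of $w$.
The same applies to valuations on $X$.

We extend $w$ to an algebraic closure $K$ of $\bC(P)$, with valuation ring $\fo$.
The inequality in \eqref{eq:forms} holds for all $g\in K$, since a basis of logarithmic forms pulls back to a basis of logarithmic forms under a finite extension.
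We denote by $\cont(\Theta)$ the least valuation of the coefficients of $\Theta$ in the basis given by the $dx_i$.

\subsection{Thickening a valuation}\label{subsect:thick}
Let $v=\ord_E$ for a prime divisor $E$ over $X$, and let $p$ be the generic point of its center.
Put $A=A_X(v)$ and $S=S_X(v)$.
Trivialize $H$ near $p$, choose local coordinates $z_1,\dots,z_{n-s},f_1,\dots,f_s$ on $P$, and set
\[
\mu\coloneqq\max\{v(g)-v(\partial g/\partial z_i)\mid 0\ne g\in\sO_{X,p},\ 1\le i\le n-s\}.
\]
Applying \eqref{eq:forms} to $dg\wedge\bigwedge_{j\ne i}dz_j$ gives $\mu\le A$.
Also $\mu\ge1$, since the maximal ideal of $\sO_{X,p}$ is not stable under all derivations.

For an integer $u\ge1$, define a valuation $w$ on $P$ by
\[
w(g)\coloneqq\min_{b\in\bN^s}\bigl(v(\partial_f^bg|_X)+|b|u\bigr)\qquad(g\in\sO_{P,p}).
\]
\'Etale locally along $X$, the variety $P$ is $X\times\bA^s$, and $w$ is the quasi-monomial valuation with weight $1$ on $E$ and weight $u$ on each $f_j$.
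Thus $w$ is divisorial, $w(f_j)=u$, and
\[
A_P(w)=A+su.
\]
Take $g$ attaining $\mu$, and lift it to $\tilde g\in\sO_{P,p}$ with $w(\tilde g)=v(g)$.
The forms $\Theta_0=df_1\wedge\dots\wedge df_s$ and $\Theta_1=\Theta_0\wedge d\tilde g$ have $\cont(\Theta_0)=0$ and $\cont(\Theta_1)\le v(g)-\mu$.
Hence
\begin{equation}\label{eq:Theta}
w(\Theta_0)-\cont(\Theta_0)\ge su,\qquad w(\Theta_1)-\cont(\Theta_1)\ge su+\mu.
\end{equation}

\begin{proposition}\label{prop:extension}
Let $\tau>0$ and $u\ge2\mu+3d\tau+1$. Then
\[
S_P(w)\ge\Bigl(1-\frac{s}{n+1}\Bigr)(1-e^{-\tau/S})S.
\]
\end{proposition}

\begin{proof}
Fix $0<\tau'<\tau$ such that $V$ is positive near $\tau'$.
Let $\fb(m,t)\subset\sO_X$ be the base ideal of $\{h\in H^0(X,mH)\mid v(h)\ge t\}$.
For $0<t\le\tau'm$, let $\sJ(m,t)$ be the asymptotic multiplier ideal of the graded sequence $\fb(lm,lt)$, $l\ge1$.
Then $\fb(m,t)\subset\sJ(m,t)$ and $v(\sJ(m,t))\ge t-A$.
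As $-K_X$ is ample, Nadel vanishing \cite{Laz04} gives
\begin{equation}\label{eq:Nadel}
H^1(X,\sJ(m,t)\otimes\sO_X(m'H))=0\qquad(m'\ge m).
\end{equation}
For $t\le0$ we put $\sJ(m,t)=\sO_X$.

\emph{Step 1: every local vector field $D$ on $X$ maps $\sJ(m,t)$ into $\sJ(m-d,t-u)$.}
We may assume $t>u$.
Then $m>d$ and $y_0\coloneqq(t-u)/(m-d)\in(0,\tau']$.

For $\xi_0,\dots,\xi_s\in\fg$, consider the determinant with rows $(\xi_ih)_i$, $(\xi_if_1)_i,\dots,(\xi_if_s)_i$.
As a function of $h$, it is a derivation of $R$ of degree $d$ which kills every $f_j$.
It therefore acts on the section ring of $X$, where it lowers $v$ by at most $\mu$.
Since $\fg$ generates $T_P$ and $X$ is smooth, these derivations generate $T_X(dH)$.
So we may assume that $D$ comes from one of them, on an affine open set $U$ where $H$ is trivial.
Then
\begin{equation}\label{eq:Db}
D^i\fb(m',t')\subset\sum_{j\le i}\fb(m'+jd,t'-j\mu).
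\end{equation}

Let $F$ be a prime divisor over $U$, and put $\psi(y)=\lim_l\ord_F\fb(l,ly)/l$.
This function is convex, zero for $y\le0$, and finite near $y_0$.
Suppose $\psi(y_0)>0$, and let $\kappa(y-\theta)$ be a supporting line at $y_0$.
Then $\kappa>0$, $0\le\theta<\tau$, and $\ord_F\fb(m',t')\ge\kappa(t'-\theta m')$ for all $m'$, $t'$.
Put
\[
\nu=\kappa(\mu+\theta d),\qquad v'(g)=\min_{i\ge0}\bigl(\ord_F(D^ig)+i\nu\bigr).
\]
By \eqref{eq:Db}, $v'(\fb(lm,lt))\ge l\kappa(t-\theta m)$.

The flow of $D$ is a submersion from a neighborhood of $U\times\{0\}$ in $U\times\bC$ to $U$.
The number $v'(g)$ is the value on the pull-back of $g$ of a quasi-monomial valuation with log discrepancy $A_X(F)+\nu$.
Multiplier ideals commute with smooth pull-back.
So, for $g\in\sJ(m,t)$,
\[
\ord_F(Dg)+\nu\ge v'(g)\ge\kappa(t-\theta m)-A_X(F)-\nu.
\]
By the hypothesis on $u$, this yields
\[
\ord_F(Dg)+A_X(F)\ge\kappa\bigl(t-u-\theta(m-d)\bigr)+\kappa\ge(1+1/t)(m-d)\psi(y_0).
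\]
The inequality between the outer terms is trivial if $\psi(y_0)=0$, so it holds for all $F$.
The valuative description of asymptotic multiplier ideals \cite[Section~2]{JM12} now gives $Dg\in\sJ(m-d,t-u)$.

\emph{Step 2: if $h\in H^0(X,mH)$, $0<t\le\tau'm$ and $v(h)\ge t$, then $h$ has a lift $\tilde h\in R_m$ with $w(\tilde h)\ge t-A$.}
Put $I_j=\sJ(m-jd,t-ju)$.
By Step~1, vector fields map $I_j$ into $I_{j+1}$; by the Leibniz rule, $I_j\subset I_{j+1}$.
Let $\sI\subset\sO_P$ be the ideal of those $g$ such that $(Qg)|_X\in I_j$ for every $j$ and every local differential operator $Q$ of order at most $j$.
In local coordinates as above, this is equivalent to $\partial_f^bg|_X\in I_{|b|}$ for all $b$.

Hence $\sI\supset\sI_X^{j_0}$ for $j_0=\lceil t/u\rceil$, and the $\sI_X$-adic filtration of $\sO_P$ induces on $\sI/\sI_X^{j_0}$ a filtration with graded pieces
\[
\bigoplus_{|b|=j}I_j\otimes\sO_X\Bigl(-\sum_ib_id_iH\Bigr)\qquad(0\le j<j_0).
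\]
After twisting by $mH$, these have no $H^1$ by \eqref{eq:Nadel}.
Also $H^1(P,\sI_X^{j_0}(mH))=0$, since $R$ and $R/(f_1,\dots,f_s)^{j_0}$ are Cohen-Macaulay.
Thus $H^0(\sI(mH))\to H^0(I_0(mH))$ is surjective.
Every section of $\sI$ has $w\ge\min_j(v(I_j)+ju)\ge t-A$.

\emph{Step 3.}
For every $m'$, choose a basis of $H^0(X,m'H)$ compatible with $v$.
Lift each member $h$ so that $w(\tilde h)\ge\min\{v(h),\tau'm'\}-A$.
The products $f^b\tilde h$ of degree $m$ form a basis of $R_m$.
On this basis the distribution of $m'/m$ tends to the one with density proportional to $y^{n-s}(1-y)^{s-1}$, whose mean is $1-s/(n+1)$.
So $S_P(w)\ge(1-s/(n+1))\int_0^{\tau'}V\,dt$.
Take the supremum over $\tau'$ and use \eqref{eq:tail}.
\end{proof}

\subsection{Outline of the proof}\label{subsect:outline}
By Theorem~\ref{thm:criterion}, it suffices to prove
\begin{equation}\label{eq:goal}
\iota S\le A+dA/\iota,
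\end{equation}
because this gives $(\iota-d)S\le(1-d^2/\iota^2)A$.
The K-semistability of $P$ gives $\iota S_P(w)\le A+su$, and $S_P(w)$ is almost as large as $S$.
So we have to remove nearly all of the term $su$.

A Wronskian bounds $S_P(w)$ by the corresponding invariant of a monomial valuation.
Its weights form a matrix with total sum $A+su$.
Weight placed in a small block of this matrix contributes almost nothing, provided that the rows and columns through the block are light.
The form $\Theta_0$ places the weight $su$ in such a block.
The main difficulty, present for low degrees, is that these rows and columns may be heavy.
In that case we use the finiteness of the Gauss map to show that the conormal vectors of $X$ have large rank, up to a controlled error.
This lets us move the weight to another block, whose rows and columns are light.

\section{Geometry of the ambient space}\label{sect:geometry}

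\subsection{The big cell}
The big cell of $P$ is the vector space $T=E_1\otimes E_2$, $\Sym^2E_1$ or $\bigwedge^2E_1$, respectively.
Here $\dim E_1=k$; in the first case $\dim E_2=N-k$, and in the other two we put $E_2=E_1$.
We write $a*a'$ for the product $E_1\times E_2\to T$, and $L$ for the group $\GL(E_1)\times\GL(E_2)$ or $\GL(E_1)$.

Let $I$ index a basis of $E_1\oplus E_2$ in the first case and of $E_1$ in the others.
The nonzero products of basis vectors give a basis of $T$, indexed by a set $\Phi$ of $n$ pairs $\alpha=\{i,j\}$; for $\LG$ we allow $i=j$.
Let $x_\alpha$ be the coordinates.
Restriction to $T$ identifies $R_m$ with a space of polynomials of degree at most $km$, stable under $L$ and under translations.
The space $R_1$ is spanned by the minors or Pfaffians of all sizes, including $1$ and the $x_\alpha$.

For $\lambda\in\bR^\Phi$ and $\Phi'\subset\Phi$, put $\lambda(\Phi')=\sum_{\alpha\in\Phi'}\lambda_\alpha$.
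We call $\lambda$ \emph{additive} if it has the form $\lambda_{\{i,j\}}=c_i+c_j$.
For $J\subset I$, let $\Phi_J$ be the set of pairs with both indices in $J$.
Let $\partial J$ be the set of pairs with one index in $J$ and one outside.

\begin{definition}
A set $B\subset\bN^\Phi$ is \emph{$m$-independent} if the functionals $h\mapsto\partial^bh(0)$, $b\in B$, are linearly independent on $R_m$.
It is an \emph{$m$-basis} if moreover $|B|=\dim R_m$.
We put $\overline B=\frac1{m|B|}\sum_{b\in B}b$.
For $\lambda\ge0$ we set
\[
M_m(\lambda)=\min_{B\text{ an $m$-basis}}\langle\lambda,\overline B\rangle,\qquad M(\lambda)=\limsup_mM_m(\lambda).
\]
\end{definition}

The maximal torus of the simple group acts trivially on $\det R_m$, and $\det T_P=\sO_P(\iota H)$.
Comparing torus weights, we get, for every $m$-basis $B$,
\begin{equation}\label{eq:additive}
\iota\langle\lambda,\overline B\rangle=\lambda(\Phi)\qquad\text{if $\lambda$ is additive.}
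\end{equation}

\subsection{Weights on a small block}

\begin{lemma}\label{lem:block}
If $|J|\le2s+2$, the indicator function of $\Phi_J$ satisfies $M(1_{\Phi_J})=O(1/n)$.
\end{lemma}

\begin{proof}
Enlarging $J$, we may assume that $\Phi_J$ is a square block of bounded size, with $e$ coordinates.
The closure $Z$ of $\{x_\alpha=0\mid\alpha\in\Phi_J\}$ is a Schubert variety of codimension $e$.
Its partition is a square for $\Gr$ and a staircase for $\LG$ and $\OG$.

We first note that $\deg Z/\deg P\ge1/C$.
For $\Gr$, the hook length formula gives
\[
\frac{\deg Z}{\deg P}=\frac{(n-e)!}{n!}\prod_{\square}\frac{(k+c_\square)(N-k-c_\square)}{h_\square},
\]
where $c_\square$ and $h_\square$ run over the contents and hook lengths of the square.
In the other cases let the staircase be $(i,\dots,1)$, and let $k'=k$ or $k-1$, respectively.
By Schur's formula for the number of shifted standard tableaux, the ratio is a positive constant depending on $i$ times
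\[
\frac{(n-e)!}{n!}\prod_{a=1}^i\prod_{b=i+1}^{k'}\frac{b+a}{b-a}.
\]
In all cases the product is comparable to $n^e$, as required.

Order monomials lexicographically, with the variables of $\Phi_J$ first.
The lowest exponents of the elements of $R_m$ form an $m$-basis.
Divided by $m$, they equidistribute in the Okounkov body $\Delta$, of volume $\deg P/n!$ \cite{LM09}.
Let $\varphi$ be the probability density on $\bR^e$ of $n(b_1,\dots,b_e)$, for $b$ uniform in $\Delta$.
We must bound the first moment of $\varphi$ by a constant.

The face $b_1=\dots=b_e=0$ of $\Delta$ contains an Okounkov body of $Z$.
So $\varphi(0)\ge1/C$.
Since $x_\alpha\in R_1$, the body $\Delta$ contains the unit vectors.
As $\varphi^{1/(n-e)}$ is concave on its support, it follows that $\varphi\ge c$ on the standard simplex $\Sigma\subset\bR^e$, for a constant $c=c(s)>0$.

Now use log-concavity and $\int\varphi=1$.
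We have $\varphi\ge\sqrt{c\,\varphi(y)}$ on $(y+\Sigma)/2$, so $\varphi$ is bounded by a constant.
If $\varphi(y)\ge c/2$, the convex hull of $y$ and $\Sigma$ has volume at most $2/c$, so $|y|$ is bounded by a constant.
Therefore $\varphi$ decays exponentially along rays from $0$, at a rate depending only on $s$.
\end{proof}

\begin{proposition}\label{prop:gain}
If $\lambda\ge0$ and $|J|\le2s+2$, then
\[
\iota M(\lambda)\le\lambda(\Phi)-\Bigl(1-\frac Ck\Bigr)\lambda(\Phi_J)+\frac Ck\lambda(\partial J).
\]
In particular, taking $J=\emptyset$, we have $\iota M(\lambda)\le\lambda(\Phi)$.
\end{proposition}

\begin{proof}
Grade $\bC[T]$ by the degree in the variables of $\Phi_J$.
Let $W$ be the span of the lowest-degree parts of elements of $R_m$.
It is stable under the subgroup $L'\subset L$ of base changes among the indices outside $J$.
Give $\bC[T]$ the standard inner product, invariant under the unitary group of $T$, and let $\Pi$ be the orthogonal projection onto $W$.
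Put
\[
\beta_\alpha=\frac{\operatorname{tr}(\Pi\,x_\alpha\partial_\alpha)}{m\dim W}.
\]
Expand a unit vector of $\det W$ in exterior products of monomials.
This shows that $\beta$ is a convex combination of vectors $\overline B$, where the functionals indexed by $B$ form a basis of $W^*$.
By triangularity, each such $B$ is an $m$-basis attaining $M_m(1_{\Phi_J})$.
Hence $M_m(\lambda)\le\langle\lambda,\beta\rangle$.
By Lemma~\ref{lem:block}, we also have $0\le\iota\beta_\alpha\le C/k$ for $\alpha\in\Phi_J$ and $m\gg0$.

Partition $\Phi\setminus\Phi_J$ into the set of pairs disjoint from $J$ and, for each $i\in J$, the set of pairs $\{i,j\}$ with $j\notin J$.
Each part spans an irreducible $L'$-module.
The matrix $\operatorname{tr}(\Pi\,x_\alpha\partial_\gamma)$ commutes with the unitary subgroup of $L'$.
By Schur's lemma, $\beta$ is constant on each part.
We may therefore replace $\lambda$ on these parts by its averages, which we denote by $r_0\ge0$ and $r_i$ ($i\in J$).
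Note that $0\le r_i\le2\lambda(\partial J)/k$.

Subtract the additive weight with $c_j=r_0/2$ for $j\notin J$ and $c_i=r_i-r_0/2$ for $i\in J$.
The difference is supported on $\Phi_J$.
So \eqref{eq:additive} gives
\[
\lambda(\Phi)-\iota\langle\lambda,\beta\rangle=\sum_{\alpha=\{i,j\}\in\Phi_J}(1-\iota\beta_\alpha)(\lambda_\alpha-r_i-r_j+r_0),
\]
and the assertion follows.
\end{proof}

\subsection{Reduction to monomial weights}
Let $w$ be a divisorial valuation on $P$.
By homogeneity we may assume that the generic point of its center lies in $T$.

A \emph{frame} is a choice of $\fo$-bases of $E_1\otimes\fo$ and $E_2\otimes\fo$ (a single basis if $E_1=E_2$).
It gives a basis of $T\otimes\fo$, hence of the derivations of $K$.
Let $\omega_\alpha$ ($\alpha\in\Phi$) be the dual $1$-forms.
An additive weight $\chi$ with distinct entries orders $\Phi$ by $\alpha\prec\gamma\iff\chi_\alpha<\chi_\gamma$.

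The $1$-forms with $w\ge0$ form a free $\fo$-module.
Choose a basis of it adapted to the flag defined by $\prec$, and rescale.
We obtain forms
\[
\eta_\alpha=\omega_\alpha+\sum_{\gamma\succ\alpha}c_{\alpha\gamma}\omega_\gamma\qquad(c_{\alpha\gamma}\in K)
\]
and numbers $\lambda_\alpha$ such that $w(\sum g_\alpha\eta_\alpha)=\min_\alpha(w(g_\alpha)+\lambda_\alpha)$.
We call $\lambda$ the \emph{weight of $w$} for this frame and order.
By \eqref{eq:forms},
\[
\lambda_\alpha\ge w(\omega_\alpha)\ge0,\qquad\lambda(\Phi)=A_P(w).
\]

\begin{proposition}\label{prop:Wronskian}
Let $\lambda$ be a weight of $w$ and let $B$ be $m$-independent.
Every basis of $R_m$ has $|B|$ members whose valuations add up to at most $\sum_{b\in B}\langle\lambda,b\rangle$.
In particular, $S_P(w)\le M(\lambda)$.
\end{proposition}

\begin{proof}
Let $D_\alpha$ be the derivations of $K$ dual to the $\eta_\alpha$.
By \eqref{eq:forms}, $w(D_\alpha g)\ge w(g)-\lambda_\alpha$.
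Let $D^b$ be their products, taken in a fixed order.
We regard $h\mapsto D^bh$ as a $K$-linear functional on $R_m\otimes K$.

Choose torus eigenvectors $p_b\in R_m$ with $\partial^{b'}p_b(0)=\delta_{bb'}$ for $b,b'\in B$.
Move the origin to the tautological point $x\in T(\fo)$ and the standard basis to the given frame.
This transforms $p_b$ into an element $h_b\in R_m\otimes\fo$.
It vanishes at $x$ to order $|b|$, so $D^{b'}h_b=0$ if $|b'|<|b|$.

If $|b'|=|b|$, only the symbol of $D^{b'}$ contributes.
In the coordinates of the frame, $D_\alpha$ is $\partial_\alpha$ plus a combination of the $\partial_\gamma$ with $\gamma\prec\alpha$.
So in this case $D^{b'}h_b=\delta_{bb'}$ whenever $\langle\chi,b'\rangle\le\langle\chi,b\rangle$.
Thus the matrix $(D^{b'}h_b)_{b',b\in B}$ is unitriangular.

The $h_b$ are $\fo$-linear combinations of any given basis $(g_i)$ of $R_m$.
By the Cauchy-Binet formula, some maximal minor of $(D^bg_i)_{b\in B,\,i}$ has valuation at most $0$.
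Its valuation is also at least $\sum w(g_i)-\sum_{b\in B}\langle\lambda,b\rangle$, where the first sum runs over its columns.
\end{proof}

We next explain how to place weight in a small block.
Suppose that an $e$-form $\Theta$ involves only the $\omega_\alpha$ with $\alpha\succeq\alpha_0$.
Let $\Psi$ be the set of the first $e$ such $\alpha$, and $\Theta_\Psi$ the coefficient of $\bigwedge_{\alpha\in\Psi}\omega_\alpha$ in $\Theta$.
This is also the coefficient of $\bigwedge_{\alpha\in\Psi}\eta_\alpha$, so
\begin{equation}\label{eq:leading}
\lambda(\Psi)\ge w(\Theta)-w(\Theta_\Psi).
\end{equation}
Note that $\Psi\subset\Phi_J$ for some $J$ with $|J|\le2e$.

\begin{lemma}\label{lem:leading}
For a decomposable $e$-form $\Theta\ne0$, there are a frame and an order such that the set $\Psi$ of the first $e$ elements of $\Phi$ satisfies $w(\Theta_\Psi)=\cont(\Theta)$.
This holds for $E_1$, $E_2$ of arbitrary dimensions.
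\end{lemma}

\begin{proof}
Scale $\Theta$ to have content $0$.
Its reduction is a point of the Grassmannian of $e$-planes in $T^*$ over the residue field of $\fo$.
The closure of its $L$-orbit contains a Borel-fixed point.
That point is spanned by $x_\alpha$, $\alpha\in\Psi$, for a set of pairs $\Psi$ closed under lowering either index.
Since $L(\bC)$ is Zariski dense, $\Theta_\Psi$ is a unit in a general constant frame.

It remains to see that $\Psi=\{\alpha\mid\chi_\alpha<0\}$ for an additive $\chi$ with distinct nonzero entries.
Either the last index of $E_2$ occurs in no pair of $\Psi$, or all pairs containing the first index of $E_1$ belong to $\Psi$.
Delete that index and use induction.
Then give it a very large positive or negative value, respectively, and perturb.
\end{proof}

Applying Proposition~\ref{prop:Wronskian} to sets much smaller than a basis, we can bound the valuation of an ideal with a small zero locus.
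The point is that the weights on $\Phi'$ below are almost entirely discarded.

\begin{proposition}\label{prop:ideal}
Let $\lambda$ be a weight of $w$, and let $\Phi'\subset\Phi$ have $O(N)$ elements.
Let $g_1,\dots,g_c\in R_l$ be a regular sequence with $0\le n-c=O(k^{3/4}N)$.
Assume that $w(g_i)\ge tl\ge0$ for all $i$.
Then
\[
t\le\bigl(1+O(k^{-1/4}\log k)\bigr)\Bigl(\frac{\lambda(\Phi\setminus\Phi')}{\iota}+\frac{\lambda(\Phi)}{k^4}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\lambda'$ be equal to $\lambda$ outside $\Phi'$ and to $0$ on $\Phi'$.
Let $B$ attain $M_m(\lambda')$.
Divide $B$ into at most $(k^5+1)^{|\Phi'|}$ classes, according to the lattice cube of side $\lceil m/k^4\rceil$ that contains the $\Phi'$-coordinates.
The classes of proportion less than
\[
\varepsilon\coloneqq k^{-1}(k^5+1)^{-|\Phi'|}
\]
have total proportion at most $1/k$.
Hence some class $B_1$ of proportion at least $\varepsilon$ satisfies $\langle\lambda',\overline{B_1}\rangle\le(1-1/k)^{-1}M_m(\lambda')$.

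Let $b_0\in\bN^{\Phi'}$ be the lowest corner of its cube.
Since $\partial^{b_0}R_m\subset R_m$, the set $B_2=B_1-b_0$ is still $m$-independent.
By Proposition~\ref{prop:gain},
\begin{equation}\label{eq:upper}
\limsup_m\langle\lambda,\overline{B_2}\rangle\le\frac{\lambda(\Phi\setminus\Phi')}{(1-1/k)\iota}+\frac{\lambda(\Phi)}{k^4}.
\end{equation}

On the other hand, $R$ is free over $\bC[g_1,\dots,g_c]$.
This gives a basis of $R_m$ consisting of elements $g^bh$ with $w(g^bh)\ge tl|b|$.
The distribution of $y=l|b|/m$ on this basis tends to the one with density proportional to $y^{c-1}(1-y)^{n-c}$.
Its distribution function is at most $\binom nc y^c\le n^{n-c}y^c$.
So, in the limit, the mean of $y$ on any subset of proportion at least $\varepsilon$ is at least
\[
\frac{c}{c+1}\bigl(\varepsilon\,n^{c-n}\bigr)^{1/c}=1-O(k^{-1/4}\log k).
\]
Now apply Proposition~\ref{prop:Wronskian} to this basis and $B_2$, and use \eqref{eq:upper}.
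\end{proof}

\section{Proof of Theorem~\ref{thm:KE}}\label{sect:proof}

We keep the notation of Subsection~\ref{subsect:thick} and put $A_0=A/\iota$.
In proving \eqref{eq:goal} we may assume $S\ge A_0$.
Take
\[
\tau=3S\log k,\qquad u=\lceil2\mu+3d\tau+1\rceil\le4\mu+9dS\log k.
\]
Proposition~\ref{prop:extension} gives $\iota S_P(w)\ge\iota S-O(S/k)$.

Let $\lambda$ be a weight of $w$, so that $\lambda(\Phi)=A+su$, and let $|J|\le2s+2$.
Combining the last inequality with Propositions~\ref{prop:gain} and~\ref{prop:Wronskian}, we obtain the following for any real $y$.
If $\lambda(\Phi_J)\ge su+y$, then
\begin{equation}\label{eq:main}
\iota S\le A-y+O\Bigl(\frac{\mu+|y|+\lambda(\partial J)+dS\log k}{k}\Bigr).
\end{equation}
We will use \eqref{eq:main} for three different weights.

\subsection{The first estimate}
Apply Lemma~\ref{lem:leading} to $\Theta_0$.
By \eqref{eq:Theta} and \eqref{eq:leading}, we get a weight $\lambda^0$ and a set $J_0$ with $\lambda^0(\Phi_{J_0})\ge su$.
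Define $\rho\in[0,1]$ by
\[
\lambda^0(\partial J_0)=\rho A.
\]
Since $\mu\le A$ and $d<\iota$, inequality \eqref{eq:main} with $y=0$ shows first that
\[
S\le2A_0,\qquad\text{and hence}\qquad u=O(A\log k).
\]

Applying the same lemma to $\Theta_1$, we get a weight with $\lambda(\Phi_J)\ge su+\mu$, and so $\lambda(\partial J)\le A$.
As $\iota S\ge A$, inequality \eqref{eq:main} with $y=\mu$ gives $\mu=O(A\log k/k)$.
Since $\iota\le k^{6/5}$, the terms $(\mu+dS\log k)/k$ in \eqref{eq:main} are therefore $O(k^{-1/4}dA_0)$.
Returning to $\lambda^0$, we find a constant $C_1$ such that
\begin{equation}\label{eq:first}
\iota S-A\le\Bigl(C_1k^{1/5}\rho+O(k^{-1/4})\Bigr)dA_0.
\end{equation}
This proves \eqref{eq:goal} when $\rho$ is small.

\subsection{Rank of the conormal vectors}
Put $r=\lfloor k^{3/4}\rfloor$ and $q=\lfloor k^{1/2}\rfloor$.
We regard each $df_j$ as the $\fo$-bilinear form $(a,a')\mapsto df_j(a*a')$.

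\begin{lemma}\label{lem:rank}
There is a number
\[
\sigma=\bigl(1-\rho+O(k^{-1/4}\log k)\bigr)dA_0
\]
with the following property.
If $E_1'\subset E_1\otimes\fo$ and $E_2'\subset E_2\otimes\fo$ are direct summands of corank $O(q)$, then there are $a^1,\dots,a^s\in E_1'$ and $a'^1,\dots,a'^s\in E_2'$ such that
\[
w\bigl(\det(df_j(a^i*a'^i))_{i,j}\bigr)\le\sigma.
\]
\end{lemma}

\begin{proof}
Two vectors $a,a'\in\bC^N$ define, by the tensor, symmetric or exterior product, an element $\xi$ of $\mathfrak{gl}_N$, $\mathfrak{sp}_N$ or $\mathfrak{so}_N$.
Put $\gamma_j(a,a')=\xi f_j\in R_{d_j}$.

The tangent space of $P$ at a subspace $U$ is $U^*\otimes(\bC^N/U)$, $\Sym^2U^*$ or $\bigwedge^2U^*$.
So the value of $\xi$ at $x\in T(\fo)$ is $\pi_1(a)*\pi_2(a')$, for surjective linear maps $\pi_i\colon\fo^N\to E_i\otimes\fo$.
It follows that
\begin{equation}\label{eq:gamma}
\gamma_j(a,a')\equiv df_j(\pi_1(a)*\pi_2(a'))\pmod{f_j\fo}\qquad(a,a'\in\fo^N).
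\end{equation}

Given $2s$ lists $(a^i_1,\dots,a^i_r)$ and $(a'^i_1,\dots,a'^i_r)$ of vectors in $\bC^N$, define
\[
\Gamma=\sum_{\substack{\zeta_1,\dots,\zeta_s\in\mathfrak S_r\\ \zeta'_1,\dots,\zeta'_s\in\mathfrak S_r}}\ \prod_{i=1}^s\sgn(\zeta_i\zeta_i')\prod_{g=1}^r\det\Bigl(\gamma_j\bigl(a^i_{\zeta_i(g)},a'^i_{\zeta_i'(g)}\bigr)\Bigr)_{i,j}\in R_{rd}.
\]
This expression is multilinear and alternating in each list.

\emph{Step 1: the common zero locus of the sections $\Gamma$ has dimension $O(rN)$.}
Consider a point of $X$ at which every nontrivial linear combination of the forms $\gamma_j$ has rank at least $2sr+s$.
For each $i$ we construct lists with $\gamma_j(a^i_g,a'^i_h)=\delta_{ij}\delta_{gh}$ at this point, one pair at a time.
Restrict the forms to the vectors orthogonal, for all $\gamma_j$, to those already chosen.
Every nontrivial combination still has rank at least $s$.
Their left kernels are parametrized by $\bP^{s-1}$, so they do not cover the space.
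For $a^i_g$ outside them, the linear forms $\gamma_j(a^i_g,\cdot)$ are independent, and we can choose $a'^i_g$.
For the resulting lists, $\Gamma=(r!)^s\ne0$ at the point.

Since $X$ is smooth, the $\gamma_j$ define a morphism from the variety of lines in the conormal bundle of $X$ to the projective space of $N\times N$ matrices.
It is finite because the normal bundle is ample.
The matrices of rank less than $2sr+s$ form a variety of dimension $O(rN)$.
So the zero locus meets $X$ in dimension $O(rN)$.
As $X$ is cut out by $s$ ample divisors, Step~1 follows.

\emph{Step 2.}
General linear combinations of the sections $\Gamma$ thus give a regular sequence of length $n-O(rN)$.
Apply Proposition~\ref{prop:ideal} to $\lambda^0$ and $\Phi'=\Phi_{J_0}\cup\partial J_0$.
We have $\lambda^0(\Phi\setminus\Phi')\le(1-\rho)A$ and $\lambda^0(\Phi)=O(A\log k)$.
Hence some $\Gamma$ satisfies
\begin{equation}\label{eq:Gamma}
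w(\Gamma)\le r\bigl(1-\rho+O(k^{-1/4}\log k)\bigr)dA_0.
\end{equation}

\emph{Step 3.}
Let $\sigma'$ be the least valuation of the determinants in the statement.
For $i=1,2$, choose a basis of $\fo^N$ all but $O(q)$ of whose members are mapped into $E_i'$ by $\pi_i$.
Expand the $\Gamma$ of \eqref{eq:Gamma} in these bases.
Only lists of distinct basis vectors contribute.
So, in each product of $r$ determinants, all but $O(q)$ factors involve only vectors mapped into $E_1'$ and $E_2'$.
By \eqref{eq:gamma}, these factors have valuation at least $\min\{\sigma',u\}$; the others lie in $\fo$.
Thus
\[
w(\Gamma)\ge(r-O(q))\min\{\sigma',u\}.
\]
Together with \eqref{eq:Gamma}, this gives $\min\{\sigma',u\}\le\sigma$ for a number $\sigma$ of the stated form.
Finally $u\ge9dA_0\log k>\sigma$, so $\sigma'\le\sigma$.
\end{proof}

In the next lemma, ``orthogonal'' and ``isotropic'' refer to all the forms $df_j$ at once.

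\begin{lemma}\label{lem:blocks}
There are submodules $F_g\subset E_1\otimes\fo$ and $F_g'\subset E_2\otimes\fo$ of rank at most $s$, for $g=1,\dots,q$, such that:
\begin{enumerate}
\item their bases together form part of a frame;
\item modules with different indices $g$ are orthogonal;
\item if $E_1=E_2$, each $F_g$ is isotropic;
\item the restriction of $\Theta_0$ to $F_g\otimes F_g'\subset T\otimes\fo$ has content at most $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $g$.
Choose complements to the modules already constructed.
Inside them, take the vectors orthogonal to those modules.
We get saturated submodules, hence direct summands, of corank $O(q)$.
Lemma~\ref{lem:rank} provides vectors $a^i$, $a'^i$ in them.
For $\Gr$, let $F_g$ and $F_g'$ be the saturations of their spans.

If $E_1=E_2$, apply Lemma~\ref{lem:rank} repeatedly to get $s^3+1$ mutually orthogonal systems $(a^i_h,a'^i_h)_i$, indexed by $h$.
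The $s^3$ equations
\[
\sum_hc_h^2\,df_j(a^i_h*a^{i'}_h)=0\qquad(1\le i,i',j\le s)
\]
are linear in the $c_h^2$.
So they have a solution with all $c_h\in\fo$ and some $c_{h_0}=1$.
Put $a^i=\sum_hc_ha^i_h$ and $a'^i=a'^i_{h_0}$.
The $a^i$ span an isotropic module, and $df_j(a^i*a'^i)=df_j(a^i_{h_0}*a'^i_{h_0})$.
Let $F_g$ be the saturation of the span of the $a^i$.
Let $F_g'$ be a complement to $F_g$ in the saturation of the span of all $a^i$ and $a'^i$.
\end{proof}

\subsection{The second estimate}
Apply Lemma~\ref{lem:leading} to the restriction of $\Theta_0$ to each $F_g\otimes F_g'$.
It gives bases of $F_g$ and $F_g'$, and an order on the coordinates of this block.
Complete these bases to a frame.
Let $J_g\subset I$ be the set of indices belonging to $F_g$ and $F_g'$.

Choose general numbers $z_1,\dots,z_q\in(0,1)$.
Let $\chi^0$ be the additive weight which assigns $-z_g$ to the indices of $F_g$, $z_g$ to those of $F_g'$, and general values greater than $1$ to all other indices.
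Then:
\begin{itemize}
\item $\chi^0$ vanishes exactly on the blocks $F_g\otimes F_g'$;
\item the forms $df_j$ involve only $\omega_\alpha$ with $\chi^0_\alpha\ge0$, by (2) and (3) of Lemma~\ref{lem:blocks};
\item each $\partial J_g$ is a union of level sets of $\chi^0$.
\end{itemize}

Let $\lambda$ be the weight of $w$ for this frame and the order given by a small perturbation of $\chi^0$.
For every $t$ we have
\[
\sum_{\chi^0_\alpha\ge t}\lambda_\alpha=w\Bigl(\bigwedge_{\chi^0_\alpha\ge t}\omega_\alpha\Bigr).
\]
Therefore $\lambda(\partial J_g)$ does not depend on the perturbation.
Each $\alpha$ lies in at most two of the sets $\partial J_g$, so there is an index $g$ with
\[
\lambda(\partial J_g)\le\frac{2(A+su)}q=O(Ak^{-1/2}\log k).
\]

Fix this $g$ and choose the perturbation in two stages.
First lower the values on $J_g$ slightly, so that the block $F_g\otimes F_g'$ comes first among the $\alpha$ with $\chi^0_\alpha\ge0$.
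Then make a much smaller perturbation which induces the order chosen above on this block.
By \eqref{eq:leading} and Lemma~\ref{lem:blocks}~(4), we get $\lambda(\Phi_{J_g})\ge su-\sigma$.
Moreover $\lambda(\partial J_g)/k=O(A_0k^{-3/10}\log k)$, since $\iota\le k^{6/5}$.
So \eqref{eq:main} with $y=-\sigma$ gives
\begin{equation}\label{eq:second}
\iota S-A\le\Bigl(1-\rho+O(k^{-1/4}\log k)\Bigr)dA_0.
\end{equation}

If $\rho\le k^{-1/5}/(2C_1)$, then \eqref{eq:goal} follows from \eqref{eq:first}.
Otherwise it follows from \eqref{eq:second}, because $k^{-1/4}\log k=o(k^{-1/5})$.
The required size of $k$ depends only on $s$.
This proves Theorem~\ref{thm:KE}.\qed

\section{Remarks}\label{sect:remark}
\subsection{Remark on specializations}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
By Blum and Xu \cite{BX19}, a K-stable Fano variety has finite automorphism group.
They also show that two families of K-stable Fano varieties over a smooth pointed curve, isomorphic away from the marked point, have isomorphic special fibers.
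Near any point of the base, our family becomes trivial on the punctured curve after a finite base change.
All its fibers are K-stable by Theorem~\ref{thm:KE}, so we may compare it with the constant family.
\end{proof}

\subsection{Remark on the hypotheses}
A lower bound on $k$ is necessary: the variety $X_{\mathrm{sp}}\subset\OG(5,10)$ shows that $k_0(2)>5$.
We have not computed a value of $k_0(s)$, and the one given by our proof would be very large.

The bound $N\le k^{6/5}$ makes the ranges of \eqref{eq:first} and \eqref{eq:second} overlap; we have no reason to think it optimal.
The proof does not cover $\Gr(k,N)$ with $k$ fixed and $N$ large, in particular projective space.
Nor does it cover codimensions comparable to the index.

\subsection{Remark on the methods}
Several of our tools have antecedents.
Ran and Clemens used jets and differential operators to bound vanishing orders on Fano manifolds \cite{RC00}.
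The interaction of derivatives with multiplier ideals, as in Proposition~\ref{prop:extension}, appears in \cite{ELSV04}.
The averaging in Proposition~\ref{prop:gain} is the usual moment map argument of Kempf and Ness \cite{KN79}.
Jet counts are used in \cite{LX26} to bound the lowest weights of a valuation, which is also the purpose of Proposition~\ref{prop:ideal}.
The sections $\Gamma$ are classical transvectants of minors.

\begin{thebibliography}{ELSV04}
\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).
\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023).
\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).
\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).
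\bibitem[CDD26]{CDD26} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.
\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler-Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. \textbf{28} (2015).
\bibitem[ELSV04]{ELSV04} L.~Ein, R.~Lazarsfeld, K.~Smith and D.~Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004).
\bibitem[Fuj17]{Fuj17} K.~Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. \textbf{60} (2017).
\bibitem[Fuj19a]{Fuj19a} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbf Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).
\bibitem[Fuj19b]{Fuj19b} K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019).
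\bibitem[Hu26]{Hu26} Y.~Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.
\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).
\bibitem[Kan21]{Kan21} A.~Kanemitsu, \emph{K\"ahler-Einstein metrics on Pasquier's two-orbits varieties}, arXiv preprint (2021).
\bibitem[KN79]{KN79} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979.
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).
\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).
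\bibitem[LX26]{LX26} K.~Liu and H.~Xu, \emph{K\"ahler-Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.
\bibitem[OO13]{OO13} Y.~Odaka and T.~Okada, \emph{Birational superrigidity and slope stability of Fano manifolds}, Math. Z. \textbf{275} (2013).
\bibitem[RC00]{RC00} Z.~Ran and H.~Clemens, \emph{A new method in Fano geometry}, Internat. Math. Res. Notices (2000).
\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler-Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015).
\bibitem[XZ26]{XZ26} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.
\bibitem[Zhu20]{Zhu20} Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index one}, Duke Math. J. \textbf{169} (2020).
\end{thebibliography}

\end{document}
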